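# Minimum rank and zero forcing for cocomparability graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaett and Young proved that the zero forcing number of a saturated cobipartite graph is determined by the triangle number of a zero–nonzero pattern. This parallels a rank formula of Barioli et al. We extend both formulas from saturated two-level posets to arbitrary finite posets. The positive semidefinite versions hold for all cocomparability graphs, and the standard versions hold for all claw-free cocomparability graphs. As a special case we answer the closing question of Deaett and Young. We then prove that $M_+=Z_+$ for all weakly chordal cocomparability graphs, including permutation and trapezoid graphs, and that this value can be computed in polynomial time. Finally, we give an 11-vertex graph whose maximum nullity is below its enhanced zero forcing number over every field.

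## 1. Introduction

### Notation

Let $G$ be a simple graph on $n$ vertices. Write $\mathcal S_F(G)$ for the set of symmetric matrices over a field $F$ whose off-diagonal nonzero entries occur exactly at the edges of $G$. The maximum nullity in $\mathcal S_F(G)$ is $M_F(G)$. The maximum nullity of a positive semidefinite member of $\mathcal S_{\mathbb R}(G)$ is $M_+(G)$.

In *zero forcing*, a filled vertex $u$ may fill $v$ if $v$ is its only unfilled neighbor. In *positive semidefinite forcing*, it suffices that $v$ is the only neighbor of $u$ in some component of the unfilled subgraph. The least sizes of initial sets that fill $G$ are $Z(G)$ and $Z_+(G)$, respectively. With $\hat Z$ denoting the enhanced zero forcing number, one has [2, 3]
$$M_+\le Z_+\le \hat Z\le Z,\qquad M_F\le \hat Z.$$
An isolated vertex adds one to each of these parameters, so excluding isolated vertices loses nothing.

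A *pattern* $X$ is a matrix with entries in $\{0,*\}$. The least rank of a matrix over $F$ with this zero–nonzero pattern is $\operatorname{mr}_F(X)$. A *triangle* of size $k$ in $X$ is a sequence of positions $(u_1,v_1),\dots,(u_k,v_k)$ with
$$X_{u_iv_i}=*,\qquad X_{u_iv_j}=0\quad(i<j).$$
Its rows are automatically distinct, as are its columns. The largest size of a triangle is $\operatorname{tri}(X)$, and $\operatorname{tri}(X)\le\operatorname{mr}_F(X)$.

### Previous results

A pattern $Y$ defines a cobipartite graph $G$. The rows form one clique, the columns form another, and the $*$ entries give the edges between them. The graph is *saturated* if $Y$ has no zero row or zero column. In that case
$$Z(G)=Z_+(G)=n-\operatorname{tri}(Y),\tag{1}$$
$$M_F(G)=n-\operatorname{mr}_F(Y)\ \ (F\text{ infinite}),\qquad M_+(G)=n-\operatorname{mr}_{\mathbb R}(Y).\tag{2}$$
Formula (1) is the main result of Deaett and Young [9], who note that the formula for $Z$ also follows from J. C.-H. Lin's master's thesis. Formula (2) is due to Barioli et al. [1]. Deaett and Young also computed $Z$ for unsaturated cobipartite graphs, and left the corresponding question for $M$ open.

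Davila, Schuerger and Small [6] proved that $Z=Z_+$ for every claw-free graph. The equality $M_+=Z_+$ is known for chordal graphs [11, 2] and partial 2-trees [10], and $M=Z$ is known for unit interval graphs [13].

### New results

Let $P=(V,<)$ be a finite poset. Its *incomparability graph* $G$ joins two distinct elements when they are incomparable. Such graphs are called *cocomparability graphs*. Define the $V\times V$ pattern $Y_P$ by
$$(Y_P)_{uv}=0\iff u<v.$$
This pattern keeps only half of the zeros prescribed by $G$, and matrices with this pattern are subject to no symmetry condition.

Put $D(v)=\{u:u<v\}$ and $U(v)=\{u:u>v\}$. Call $v$ *tame* if it has a neighbor $w$ in $G$ with $D(v)\subseteq D(w)$ or $U(v)\subseteq U(w)$. Otherwise call $v$ *wild*. Let $s(P)$ be the number of wild elements.

**Theorem 1.** *Let $P$ be a poset on $n$ elements whose incomparability graph $G$ has no isolated vertex. Let $F$ be a field with at least $n^3$ elements, for example an infinite field.*

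*(a) We have*
$$Z_+(G)=n-\operatorname{tri}(Y_P),\qquad M_+(G)=n-\operatorname{mr}_{\mathbb R}(Y_P).$$

*(b) We have*
$$0\le Z(G)-\bigl(n-\operatorname{tri}(Y_P)\bigr)\le s(P),\qquad 0\le M_F(G)-\bigl(n-\operatorname{mr}_F(Y_P)\bigr)\le s(P).$$

*(c) If $G$ is claw-free, then $s(P)=0$, and so*
$$Z(G)=n-\operatorname{tri}(Y_P),\qquad M_F(G)=n-\operatorname{mr}_F(Y_P).$$
*In this case $M_{\mathbb R}(G)=M_+(G)$, and $M_F(G)=Z(G)$ if and only if $\operatorname{mr}_F(Y_P)=\operatorname{tri}(Y_P)$.*

The consequence $Z=Z_+$ in (c) is contained in [6]. To our knowledge, the pattern formulas were previously established only in the cobipartite setting. The next corollary is the case of posets with no three-element chain. It contains (1) and (2), and it answers the question of [9].

**Corollary 2.** *Let $G$ be the $n$-vertex cobipartite graph of a pattern $Y$. Suppose that $G$ has no isolated vertex and that $|F|\ge n^3$. Let $Y$ have $k_1$ zero rows and $k_2$ zero columns, and let $\varepsilon$ be the number of indices $i$ with $k_i>0$. Then*
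$$Z(G)=n-\operatorname{tri}(Y)-\varepsilon,\qquad M_F(G)=n-\operatorname{mr}_F(Y)-\varepsilon.$$
*If $H$ is obtained by deleting the $k_1+k_2$ unsaturated vertices, then $M_F(G)=M_F(H)+k_1+k_2-\varepsilon$.*

For a large class of posets we can evaluate the minimum rank exactly. The *zero graph* of a pattern is the bipartite graph on its rows and columns whose edges are the zero entries. A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least five. Trapezoid graphs, and hence permutation graphs, interval graphs and cographs, are weakly chordal cocomparability graphs [5].

**Theorem 3.** *Let $F$ be an infinite field.*

*(a) If the zero graph of a pattern $X$ has no induced cycle of length at least six, then $\operatorname{mr}_F(X)=\operatorname{tri}(X)$.*

*(b) Every weakly chordal cocomparability graph $G$ satisfies $M_+(G)=Z_+(G)$, and this value can be computed in polynomial time. If $G$ is also claw-free, then $M_F(G)=M_+(G)=Z(G)$.*

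Section 7 shows that the natural weakenings of the hypotheses in Theorems 1(c) and 3(b) fail. It also proves the following result. The smallest such graphs reported in [9] have 15 vertices.

**Proposition 4.** *There is an 11-vertex graph with $M_F(G)<\hat Z(G)=Z(G)$ over every field $F$.*

## 2. Patterns, lattices and subspaces

For a column $v$ of a pattern $X$, let $D(v)$ be the set of rows in which it is zero. For $X=Y_P$ this agrees with the earlier notation. Let $L(X)$ be the lattice of all intersections of the sets $D(v)$, including the set of all rows, ordered by inclusion. This lattice is studied in [7, 8]. The *length* of a chain is its number of strict inclusions.

**Lemma 5** (Deaett [7]). *The maximum length of a chain in $L(X)$ is $\operatorname{tri}(X)$.*

*Proof.* Given a triangle of size $k$, put $S_i=\bigcap_{j>i}D(v_j)$ for $0\le i\le k$. These sets form a chain, and $u_i\in S_i\setminus S_{i-1}$.

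Conversely, given $S_0\subsetneq\dots\subsetneq S_k$ in $L(X)$, choose $u_i\in S_i\setminus S_{i-1}$. Then choose a column $v_i$ with $S_{i-1}\subseteq D(v_i)$ and $u_i\notin D(v_i)$. This gives a triangle. ∎

We will often use the fact that a vector space over $F$ is not the union of a finite family of fewer than $|F|$ proper subspaces.

**Lemma 6.** *Suppose $X$ has fewer than $|F|$ rows and fewer than $|F|$ columns. Suppose a $d$-dimensional space over $F$ has subspaces $E_u$ and $W_v$, indexed by the rows and columns, such that*
$$E_u\subseteq W_v\iff X_{uv}=0.$$
*Then $\operatorname{mr}_F(X)\le d$.*

*Proof.* Choose $a_u\in E_u$ outside every $W_v$ that does not contain $E_u$. Choose a linear functional $f_v$ that vanishes on $W_v$ and at no $a_u\notin W_v$. The matrix $(f_v(a_u))$ has pattern $X$ and rank at most $d$. ∎

## 3. The forcing formulas

In Sections 3 and 4, $P$, $G$ and $F$ are as in Theorem 1. Write $S<T$ if every element of $S$ is below every element of $T$.

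**Lemma 7.** *We have $Z_+(G)\le n-\operatorname{tri}(Y_P)$ and $Z(G)\le n-\operatorname{tri}(Y_P)+s(P)$.*

*Proof.* Take a triangle of size $k=\operatorname{tri}(Y_P)$. Thus $u_i\not<v_i$, and $u_i<v_j$ for $i<j$. If $v_i<u_i$, replace $u_i$ by $v_i$. By transitivity this is still a triangle. We may therefore assume that each $u_i$ is equal or adjacent to $v_i$.

Start with $v_1,\dots,v_k$ unfilled, and fill them in this order. Suppose that $v_i,\dots,v_k$ remain unfilled.

- If $u_i$ is adjacent to $v_i$, then $u_i$ is filled and $v_i$ is its only unfilled neighbor. So $u_i\to v_i$ is a standard force.
- If $u_i=v_i$, then $\{v_i\}$ is a component of the unfilled subgraph. Any neighbor of $v_i$ can force it under the positive semidefinite rule.

This proves the first inequality.

For the second, delete the at most $s(P)$ pairs in which $u_i=v_i$ is wild. Treat the remaining pairs with $u_i=v_i$ one at a time. Let $w$ be a neighbor witnessing that $v_i$ is tame. If $U(v_i)\subseteq U(w)$, replace $u_i$ by $w$. Otherwise $D(v_i)\subseteq D(w)$, and we replace $v_i$ by $w$.

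Each replacement preserves the triangle conditions. We end with a triangle of size at least $k-s(P)$ in which every pair is an edge, so all the forces above are standard. ∎

**Lemma 8.** *We have $Z_+(G)\ge n-\operatorname{tri}(Y_P)$.*

*Proof.* We assign intervals of $L=L(Y_P)$ to subsets of $P$. For single elements, this device is familiar from the theory of interval dimension [16].

For nonempty $S\subseteq V$, put $\operatorname{lo}(S)=\bigcap_{v\in S}D(v)$, and let $\operatorname{hi}(S)$ be the least member of $L$ containing $S$. Members of $L$ are down-sets, so $\operatorname{lo}(S)\subseteq\operatorname{hi}(S)$. Let $h(S)$ be the maximum length of a chain in the interval $[\operatorname{lo}(S),\operatorname{hi}(S)]$ of $L$. We use three observations.

1. Enlarging $S$ can only enlarge this interval.
2. We have $v\in\operatorname{hi}(\{v\})\setminus\operatorname{lo}(\{v\})$, so $h(\{v\})\ge1$.
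3. If $S<T$, then $\operatorname{lo}(T)$ is a member of $L$ containing $S$. Hence $\operatorname{hi}(S)\subseteq\operatorname{lo}(T)$ and $h(S\cup T)\ge h(S)+h(T)$.

Call $S$ *forceable* if $V\setminus S$ is a positive semidefinite forcing set. Subsets of forceable sets are forceable, because a valid force $u\to v$ stays valid when additional vertices other than $v$ are filled.

We prove by induction that $h(S)\ge|S|$ for every nonempty forceable $S$. By Lemma 5 this suffices. Observation 2 covers $|S|=1$, so let $|S|\ge2$.

Suppose first that $G[S]$ is disconnected. An element comparable to both ends of an edge is above both or below both. It follows that the components of $G[S]$ are linearly ordered by $<$. Observation 3 and induction give $h(S)\ge|S|$.

Now suppose that $G[S]$ is connected, and let $u\to v$ be the first force. Then $u\notin S$, and $v$ is the only neighbor of $u$ in $S$. Hence
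$$S\setminus\{v\}=S^-\cup S^+,\qquad S^-<\{u\}<S^+.$$
There are three cases.

- If both parts are nonempty, then
$$\operatorname{hi}(S^-)\subseteq\operatorname{lo}(\{u\})\subsetneq\operatorname{hi}(\{u\})\subseteq\operatorname{lo}(S^+).$$
Thus $h(S)\ge h(S^-)+1+h(S^+)$.
- If $S^+=\emptyset$, then $\operatorname{hi}(S^-)\subseteq D(u)$ and $v\notin D(u)$. Thus $\operatorname{hi}(S^-)\subsetneq\operatorname{hi}(S)$, and $h(S)\ge h(S^-)+1$.
- If $S^-=\emptyset$, then $u\in\operatorname{lo}(S^+)\setminus\operatorname{lo}(S)$. Thus $h(S)\ge h(S^+)+1$.

In every case, induction gives $h(S)\ge|S|$. ∎

## 4. The rank formulas

**Lemma 9.** *If $A\in\mathcal S_F(G)$ has $A_{vv}\ne0$ for every wild $v$, then $\operatorname{rank}A\ge\operatorname{mr}_F(Y_P)$.*

*Proof.* Let $a_w$ be row $w$ of $A$. In the row space, put
$$E_u=\operatorname{span}\{a_w:U(u)\subseteq U(w)\},\qquad W_v=\operatorname{span}\{a_w:w<v\}.$$
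Note that $a_u\in E_u$, and that coordinate $v$ vanishes on $W_v$. By Lemma 6, it suffices to show that $E_u\subseteq W_v$ exactly when $u<v$.

If $u<v$ and $U(u)\subseteq U(w)$, then $w<v$. So $u<v$ implies $E_u\subseteq W_v$.

If $u$ and $v$ are adjacent, then $A_{uv}\neq0$, so $a_u\notin W_v$.

Finally, suppose $u\ge v$. Then $E_v\subseteq E_u$, so it is enough to show $E_v\not\subseteq W_v$.

- If $v$ is wild, then $A_{vv}\ne0$, so $a_v\notin W_v$.
- If $v$ has a neighbor $w$ with $U(v)\subseteq U(w)$, then $a_w\in E_v\setminus W_v$.
- If $v$ has a neighbor $w$ with $D(v)\subseteq D(w)$, then $W_v\subseteq W_w$ and $a_v\notin W_w$. ∎

For the reverse inequality, we run the Gram–Schmidt process along the partial order. Generic sequential constructions of orthogonal representations go back to Lovász, Saks and Schrijver [15]. Here the vectors are fixed and the bilinear form is generic. The next lemma rules out unwanted orthogonality.

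**Lemma 10.** *Let $T,W$ be subspaces of a finite-dimensional space $E$ over an infinite field, and let $a,b\in E\setminus(T\cup W)$. For a symmetric bilinear form $\beta$ that is nondegenerate on $T$ and on $W$, let $\pi$ and $\sigma$ be the $\beta$-orthogonal projections onto $T$ and $W$. Put*
$$x=a-\pi a,\qquad y=b-\sigma b.$$
*Then $\beta(x,y)\ne0$ for some such $\beta$.*

*Proof.* The vector $x$ is a rational function of $\beta$, defined whenever $\beta$ is nondegenerate on $T$. Extend a basis of $T$ by $a$, extend further to a basis of $E$, and declare this basis orthonormal. For this form $x=a$. Hence the conditions $\beta(x,x)\ne0$ and $x\notin W$ hold on a nonempty Zariski-open set of forms. Likewise, $y\notin T$ holds on a nonempty Zariski-open set. Fix $\beta$ in both sets.

The vectors $x$ and $y$ are nonzero. If they are proportional, we are done. Assume they are not.

For a linear functional $f$, put $\beta_t=\beta+t\,f\otimes f$. The corresponding vectors $x_t,y_t$ are rational functions of $t$, defined at $t=0$. Let $\dot x\in T$ and $\dot y\in W$ be their formal derivatives there.

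For $z\in T$, differentiating $\beta_t(x_t,z)=0$ gives $\beta(\dot x,z)=-f(x)f(z)$. Therefore
$$\beta(\dot x,y)=\beta(\dot x,\pi y)=-f(x)f(\pi y).$$
In the same way, $\beta(x,\dot y)=-f(\sigma x)f(y)$. Consequently
$$\frac{d}{dt}\Big|_{t=0}\beta_t(x_t,y_t)=f(x)\,f(y-\pi y)-f(\sigma x)\,f(y).$$

If the lemma fails, this expression vanishes for every $f$, so it is the zero polynomial in $f$. The linear forms $f(x)$ and $f(y)$ are not proportional. Unique factorization therefore gives a scalar $\lambda$ with
$$y-\pi y=\lambda y,\qquad \sigma x=\lambda x.$$
Since $\sigma$ is a projection, $\lambda\in\{0,1\}$. If $\lambda=0$, then $y\in T$. If $\lambda=1$, then $x\in W$. Both contradict the choice of $\beta$. ∎

**Lemma 11.** *Some matrix in $\mathcal S_F(G)$ has rank at most $d=\operatorname{mr}_F(Y_P)$. For $F=\mathbb R$, it can be chosen positive semidefinite.*

*Proof.* Let $a_v$, $v\in V$, be the rows of a rank-$d$ matrix with pattern $Y_P$. Let $E$ be their span, and put $W_v=\operatorname{span}\{a_u:u<v\}$. Looking at coordinate $v$ shows that
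$$a_u\in W_v\iff u<v.\tag{3}$$

Let $\beta$ be a symmetric bilinear form on $E$ that is nondegenerate on every $W_v$. Let $x_v$ be $a_v$ minus its orthogonal projection onto $W_v$. If $u<v$, transitivity gives $x_u\in a_u+W_u\subseteq W_v$. Hence $\beta(x_u,x_v)=0$ for all distinct comparable $u,v$. It remains to choose $\beta$ so that $\beta(x_u,x_v)\neq0$ on every edge.

Let $\Delta_v$ be the Gram determinant of $\beta$ on a fixed basis of $W_v$, with $\Delta_v=1$ if $W_v=0$. It is a nonzero polynomial in the entries of $\beta$, of degree $\dim W_v\le n-1$. For an edge $uv$, Cramer's rule shows that
$$Q_{uv}=\Delta_u\Delta_v\,\beta(x_u,x_v)$$
is a polynomial of degree at most $2n-1$. By (3), both $a_u$ and $a_v$ lie outside $W_u\cup W_v$. Lemma 10, applied over the algebraic closure of $F$, shows that $Q_{uv}$ is not the zero polynomial.

The product of all the $\Delta_v$ and $Q_{uv}$ is thus a nonzero polynomial of degree at most
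$$n(n-1)+\binom n2(2n-1)<n^3\le|F|.$$
It is therefore nonzero at some form $\beta$ over $F$. The Gram matrix $(\beta(x_u,x_v))$ then belongs to $\mathcal S_F(G)$ and has rank at most $d$.

Over $\mathbb R$, the positive definite forms are a nonempty Euclidean-open set, so $\beta$ can be chosen positive definite. ∎

**Proof of Theorem 1.** (a) Lemmas 7 and 8 give the formula for $Z_+$. Since $G$ has no isolated vertex, every positive semidefinite matrix in $\mathcal S_{\mathbb R}(G)$ has all diagonal entries nonzero. Lemmas 9 and 11 then give the formula for $M_+$.

(b) The bounds on $Z$ follow from (a), the inequality $Z\ge Z_+$, and Lemma 7. Lemma 11 gives the lower bound on $M_F$. Any $A\in\mathcal S_F(G)$ satisfies the hypothesis of Lemma 9 after at most $s(P)$ diagonal entries are changed. Hence $\operatorname{rank}A\ge\operatorname{mr}_F(Y_P)-s(P)$.

(c) Suppose $v$ is wild, and let $w$ be a neighbor of $v$. There are elements $x<v<y$ with $x\not<w$ and $w\not<y$. Neither $w\le x$ nor $y\le w$ is possible, since $w$ is incomparable to $v$. So $w$ is adjacent to all three elements of the chain $x<v<y$, which gives an induced claw. Thus a claw-free $G$ has $s(P)=0$, and the rest follows from (a) and (b). ∎

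**Remark (inertia).** The vectors $x_v$ in Lemma 11 span $E$, by induction along a linear extension of $P$. Over $\mathbb R$, the form $\beta$ can be chosen with any signature $(p,q)$ with $p+q=d$, because each signature defines an open set. The Northeast Lemma [4] says that if $\mathcal S_{\mathbb R}(G)$ realizes $p$ positive and $q$ negative eigenvalues with $p+q<n$, then it also realizes $(p+1,q)$ and $(p,q+1)$. So when $s(P)=0$, the realizable pairs are exactly those with $\operatorname{mr}_{\mathbb R}(Y_P)\le p+q\le n$.

## 5. Cobipartite graphs

**Proof of Corollary 2.** Define $P$ on the rows and columns of $Y$ by putting a row $r$ below a column $c$ exactly when $Y_{rc}=0$. Its incomparability graph is $G$, which is claw-free. The pattern $Y_P$ is obtained from $Y$ by appending all-$*$ rows and then all-$*$ columns, at least one of each.

Consider appending an all-$*$ row to a pattern $X$ with at most $n$ columns. Neither $\operatorname{mr}_F$ nor $\operatorname{tri}$ can decrease, or increase by more than one.

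Suppose $X$ has a zero column. In any realization, the new row lies outside the span of the old rows. Also, any triangle of $X$ can be extended by a final pair consisting of the new row and that column. So both parameters increase by one.

Suppose $X$ has no zero column. The row space of any realization contains a vector with no zero coordinate, so $\operatorname{mr}_F$ is unchanged. The new row can occur in a triangle only in the last pair. There it can be replaced by an old row having a $*$ in the same column. So $\operatorname{tri}$ is unchanged.

The same statements hold with rows and columns exchanged. Appending all-$*$ rows does not affect the existence of a zero row. Hence
$$\operatorname{tri}(Y_P)=\operatorname{tri}(Y)+\varepsilon,\qquad \operatorname{mr}_F(Y_P)=\operatorname{mr}_F(Y)+\varepsilon.$$
Theorem 1(c) now gives the two formulas.

Deleting zero rows and columns does not change the minimum rank. So $M_F(H)=n-k_1-k_2-\operatorname{mr}_F(Y)$, where the empty graph has nullity zero. The last assertion follows. ∎

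## 6. Weakly chordal cocomparability graphs

A bipartite graph is *chordal bipartite* if it has no induced cycle of length at least six. A *crown* in a poset consists of distinct elements $S_1,\dots,S_k,T_1,\dots,T_k$, with $k\ge3$, whose only comparabilities are $S_i<T_{i-1}$ and $S_i<T_i$. Indices are taken modulo $k$. We use two classical results.

**Fact A** (Hoffman, Kolen and Sakarovitch [12]). The biadjacency matrix of a chordal bipartite graph can be ordered so that it has no submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. In particular, taking the first row, there is a row vertex whose neighbors have neighborhoods that form a chain under inclusion.

**Fact B** (Kelly and Rival [14]). A finite lattice $L$ with no crown is *dismantlable*: it has sublattices $L_1\subset L_2\subset\dots\subset L_{|L|}=L$ with $|L_i|=i$.

**Lemma 12.** *If $X$ has $m$ rows and a chordal bipartite zero graph, then $L(X)$ is dismantlable and $|L(X)|\le1+\binom{m+1}2$.*

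*Proof.* For a set $R$ of rows, call the sets $S\cap R$ with $S\in L(X)$ the *traces* on $R$. Apply Fact A to the rows in $R$ and all the columns. Since the intersections of members of a chain again form a chain, we obtain:

(†) Every nonempty $R$ contains a row $r$ such that the traces on $R$ containing $r$ form a chain.

Suppose $L(X)$ contains a crown. Apply (†) to $R=\bigcup_jS_j$, and say $r\in S_i$. Both $T_{i-1}$ and $T_i$ contain $r$. However, $T_{i-1}$ contains $S_{i-1}$ but not $S_{i+1}$, while $T_i$ contains $S_{i+1}$ but not $S_{i-1}$. Their traces are incomparable, a contradiction. By Fact B, $L(X)$ is dismantlable.

In (†), at most $|R|$ traces contain $r$, and the others are traces on $R\setminus\{r\}$. Induction on $|R|$ gives the bound on $|L(X)|$. ∎

**Lemma 13.** *Let $L$ be a dismantlable lattice whose longest chain has length $d$, and let $F$ be infinite. There are subspaces $\varphi(z)\subseteq F^d$, for $z\in L$, such that*
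$$\varphi(z)\subseteq\varphi(z')\iff z\le z'.$$

*Proof.* Let $\rho(z)$ be the maximum length of a chain of $L$ ending at $z$. This function is strictly increasing and takes values in $\{0,\dots,d\}$. We construct $\varphi$ successively on $L_1,L_2,\dots$, always with $\dim\varphi(z)=\rho(z)$. On $L_1$ any subspace of the right dimension will do.

Let $L_i=L_{i-1}\cup\{z\}$. If $z$ is the least element of $L_i$, choose $\varphi(z)$ inside the image of the least element of $L_{i-1}$. If $z$ is the greatest element, choose $\varphi(z)$ containing the image of the greatest element of $L_{i-1}$.

Otherwise, let $x$ be the join of the elements of $L_{i-1}$ below $z$, and let $y$ be the meet of those above $z$. Since $L_{i-1}$ is a sublattice, $x,y\in L_{i-1}$ and $x<z<y$. For $t\in L_{i-1}$,
$$t<z\iff t\le x,\qquad z<t\iff y\le t.\tag{4}$$

Choose a linear functional on $\varphi(y)$ that vanishes on $\varphi(x)$, but does not vanish identically on any subspace $\varphi(t)\cap\varphi(y)$ not contained in $\varphi(x)$. This only requires avoiding finitely many proper subspaces of the annihilator of $\varphi(x)$. The case $t=y$ shows that the functional is nonzero. Its kernel $H$ therefore satisfies
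$$\dim H=\rho(y)-1\ge\rho(z)>\rho(x).$$

If $\varphi(t)$ does not contain $\varphi(y)$, then it does not contain $H$. Otherwise $\varphi(t)\cap\varphi(y)=H$, and the choice of the functional would force $H\subseteq\varphi(x)$.

We can therefore choose $a\in H$ outside every $\varphi(t)$ that does not contain $\varphi(y)$. Choose $\varphi(z)$ of dimension $\rho(z)$ with
$$\varphi(x)+Fa\subseteq\varphi(z)\subseteq H.$$
By the choice of $H$, we have $\varphi(t)\subseteq\varphi(z)$ if and only if $\varphi(t)\subseteq\varphi(x)$. By the choice of $a$, we have $\varphi(z)\subseteq\varphi(t)$ if and only if $\varphi(y)\subseteq\varphi(t)$. Together with (4), this completes the induction. ∎

**Proof of Theorem 3.** (a) By Lemmas 5, 12 and 13, there is an order embedding $\varphi$ of $L(X)$ into the subspaces of $F^{\operatorname{tri}(X)}$. Let $E_u$ be the image of the least member of $L(X)$ containing row $u$, and let $W_v=\varphi(D(v))$. Then $E_u\subseteq W_v$ if and only if $u\in D(v)$. Lemma 6 gives $\operatorname{mr}_F(X)\le\operatorname{tri}(X)$, and the reverse inequality always holds.

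(b) We may delete isolated vertices. Let $G$ be the incomparability graph of $P$. Suppose the zero graph of $Y_P$ has an induced cycle on rows $u_1,\dots,u_k$ and columns $v_1,\dots,v_k$, where $k\ge3$. Label it so that
$$u_i<v_j\iff j\in\{i-1,i\}\pmod k.$$

The sets $U(u_i)$ are pairwise incomparable under inclusion, so the $u_i$ form an antichain. Similarly, the $v_j$ form an antichain. Moreover, $v_j\le u_i$ is impossible, since it would give $u_j<u_i$. These $2k$ elements are therefore distinct, and they induce a cycle in the complement of $G$. This contradicts weak chordality.

So (a) applies to $Y_P$, and Theorem 1 gives the stated equalities.

For the algorithm, $P$ can be found from $G$ in polynomial time by transitive orientation [5]. Starting from the family $\{V\}$, process each $v\in V$ by adjoining the intersections of $D(v)$ with all sets found so far. This produces $L(Y_P)$, and by Lemma 12 the family always has $O(n^2)$ members. A longest chain is then found by dynamic programming. ∎

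## 7. Limits of the hypotheses, and a small example

### 7.1 Claws cannot be allowed in Theorem 1(c)

For $m\ge2$, the star $K_{1,m}$ is the incomparability graph of an $m$-element chain together with one further element incomparable to the whole chain. Here $s(P)=m-2$, while $M_+=Z_+=1$ and $M_F=Z=m-1$. So both upper bounds in Theorem 1(b) are attained for every value of $s(P)$.

### 7.2 Claw-freeness alone does not give $M_{\mathbb R}=M_+$

Although $Z=Z_+$ for all claw-free graphs [6], the analogue for nullity fails, even for graphs with independence number two.

Take a real Pappus configuration with exactly its 27 incidences. Represent its nine points by $a_1,\dots,a_9\in\mathbb R^3$ and its nine lines by $f_1,\dots,f_9\in\mathbb R^3$, with incidence given by $a_i^{\mathsf T}f_j=0$. Label them so that the incidence of $a_1$ and $f_1$ is the conclusion of Pappus's theorem.

Let $\Gamma$ be the incidence graph with the edge $a_1f_1$ contracted to a vertex $o$. It has 17 vertices and girth at least five. Its complement $G$ has independence number two.

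*We have $M_{\mathbb R}(G)\ge14$.* Consider the affine space of real symmetric $3\times3$ matrices $B$ with $Ba_1=f_1$. It contains an invertible matrix: in suitable dual bases $a_1=(1,0,0)^{\mathsf T}$ and $f_1=(0,1,0)^{\mathsf T}$, and a permutation matrix works.

For invertible $B$ in this space, assign the vector $a_i$ to point $i$ and $B^{-1}f_j$ to line $j$. The two assignments agree at $o$. Under the form $x^{\mathsf T}By$, the point–line products are $a_i^{\mathsf T}f_j$. These have the required zero pattern, and they cover all pairs involving $o$.

The remaining products are $a_i^{\mathsf T}Ba_j$ and $f_i^{\mathsf T}B^{-1}f_j$ for $i,j\ge2$. The first kind can be made nonzero by adding $t\,ww^{\mathsf T}$ to $B$, where $w^{\mathsf T}a_i=0$ exactly for $i=1$. The second kind can be made nonzero by the analogous change to $B^{-1}$. Both requirements define nonempty Zariski-open subsets of the affine space, so they can be met together. The resulting Gram matrix lies in $\mathcal S_{\mathbb R}(G)$ and has rank at most three.

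*We have $M_+(G)\le13$.* Otherwise there are nonzero vectors in Euclidean $\mathbb R^3$ that are orthogonal exactly along the edges of $\Gamma$. No two are parallel, since distinct vertices of $\Gamma$ have distinct neighborhoods. Read the point vectors as projective points and the orthogonal complements of the line vectors as lines, using $o$ in both roles. We obtain nine distinct points and nine distinct lines with exactly the Pappus incidences other than the last. The last one fails because the vector at $o$ is not orthogonal to itself. This contradicts Pappus's theorem.

### 7.3 The equality $M_+=Z_+$ fails in order dimension three

Theorem 3 covers all posets of dimension at most two, since their incomparability graphs are the permutation graphs. The following example adapts the Vámos-type obstruction of [7, Example 25].

Let $P$ have the 14 elements $a_i,b_i$ for $1\le i\le4$ and $c_{ij}$ for $1\le i<j\le4$. Its relations are $a_i<b_i$ and $a_i,b_i,a_j,b_j<c_{ij}$, except that $b_4$ and $c_{34}$ are incomparable. It is the intersection of the three linear orders
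$$\begin{aligned}
&a_2\,b_2\,a_3\,b_3\,c_{23}\,a_4\,c_{34}\,b_4\,c_{24}\,a_1\,b_1\,c_{12}\,c_{13}\,c_{14},\\
&a_3\,b_3\,a_1\,b_1\,c_{13}\,a_4\,c_{34}\,b_4\,c_{14}\,a_2\,b_2\,c_{12}\,c_{23}\,c_{24},\\
&a_1\,b_1\,a_2\,b_2\,c_{12}\,a_4\,b_4\,c_{14}\,c_{24}\,a_3\,b_3\,c_{13}\,c_{23}\,c_{34}.
\end{aligned}$$
The members of $L(Y_P)$ are $\emptyset$, the sets $\{a_i\}$, $\{a_i,b_i\}$ and $D(c_{ij})$, and $V$. Its longest chain has length four, so $Z_+(G)=10$ by Theorem 1.

Suppose $M_+(G)=10$. Identify the elements with nonzero vectors in $\mathbb R^4$, distinct elements being orthogonal exactly when they are comparable. Each $E_i=\operatorname{span}(a_i,b_i)$ has dimension two. Since $E_1,E_2\subseteq c_{12}^\perp$, there is a nonzero $z\in E_1\cap E_2$.

For $k=3,4$, the vectors $c_{1k}$ and $c_{2k}$ are independent, because $a_1$ is orthogonal to just one of them. Hence $E_k=\{c_{1k},c_{2k}\}^\perp$, and this space contains $z$.

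Now $z\perp c_{12}$ and $a_4\not\perp c_{12}$, so $E_4=\operatorname{span}(z,a_4)$. Both $z\in E_3$ and $a_4$ are orthogonal to $c_{34}$. Therefore $b_4\perp c_{34}$, a contradiction. Thus $M_+(G)<Z_+(G)$.

### 7.4 Proof of Proposition 4

Let $\Gamma$ have the vertices $e_i,b_i,f_i$ for $i=1,2,3$, together with $g$ and $h$. Writing $\{i,j,k\}=\{1,2,3\}$, its neighborhoods are as follows.

| Vertex | Neighbors in $\Gamma$ |
|---|---|
| $e_i$ | $e_j,\ e_k,\ b_j,\ b_k,\ f_i$ |
| $b_i$ | $e_j,\ e_k,\ f_i$ |
| $f_i$ for $i=1,2$ | $e_i,\ b_i,\ g,\ h$ |
| $f_3$ | $e_3,\ b_3,\ g$ |
| $g$ | $f_1,\ f_2,\ f_3$ |
| $h$ | $f_1,\ f_2$ |

Let $G$ be the complement of $\Gamma$.

*We have $Z(G)\le7$.* With $e_1,f_1,f_2,f_3$ unfilled, the forces $g\to e_1$, $h\to f_3$, $e_2\to f_1$, $e_3\to f_2$ fill $G$.

*We have $\hat Z(G)\ge7$.* By [9, Theorem 3.2], $n-\hat Z(G)$ is the least triangle number of a pattern that agrees with the adjacency pattern of $G$ off the diagonal. Take the pattern with $*$ on the whole diagonal. Its zeros are exactly the edges of $\Gamma$.

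In a triangle of size five, $u_1$ and $u_2$ would have the three common $\Gamma$-neighbors $v_3,v_4,v_5$, and $u_3$ would be $\Gamma$-adjacent to exactly two of these. The table shows that the only pairs with at least three common neighbors are the pairs $\{e_i,b_i\}$, whose common neighborhood is $\{e_j,e_k,f_i\}$. Every other vertex has at most one neighbor in this set. So the triangle number is at most four, and $\hat Z(G)=Z(G)=7$.

*We have $M_F(G)\le6$ for every field $F$.* Suppose $A\in\mathcal S_F(G)$ has rank at most four. Then $A$ is the Gram matrix of vectors in the nondegenerate symmetric bilinear space $F^{11}/\ker A$, of dimension at most four. Name these vectors after the vertices. They are nonzero, since $G$ has no isolated vertex.

The vector $b_j$ is orthogonal to $e_i$ but not to $b_i$, so $e_i$ and $b_i$ are independent. The vector $f_j$ is orthogonal to $e_j$ but not to $e_k$, so $e_j$ and $e_k$ are independent. The space $\{e_i,b_i\}^\perp$ has dimension at most two and contains $e_j,e_k,f_i$. Hence $f_i\in\operatorname{span}(e_j,e_k)$.

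Next, $e_1$ is orthogonal to $f_1$ but not to $f_2$, and $h$ is orthogonal to $f_1,f_2$ but not to $f_3$. So $f_1,f_2,f_3$ are independent, and
$$\operatorname{span}(f_1,f_2,f_3)=\operatorname{span}(e_1,e_2,e_3).$$
Since $g$ is orthogonal to every $f_i$, it is orthogonal to $e_1$. But $ge_1$ is an edge of $G$, a contradiction. ∎
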